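\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{defin}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\newcommand{\Ind}{\operatorname{Ind}}

\title{A short proof of the seven-color bound\\ for map-type colorings of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the Hadwiger--Nelson problem for locally finite maps. Sokolov and Voronov (2025) showed that 7 colors are needed if every boundary meets every unit circle in a finite set and every trichromatic vertex has degree 3. We give a short proof that does not need the second assumption, so it covers polygonal colorings directly. The same argument shows that cubic maps need 7 colors even when arcs of unit circles are allowed. The proof splits six colors into two triples and studies the connected three-colored sets by means of the mountain climbing lemma.
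\end{abstract}

\section{Introduction}

The Hadwiger--Nelson problem asks for the least number $\chi(\mathbb{R}^2)$ of colors in a coloring of the plane with no two points of the same color at distance 1. Its history is told in \cite{Soifer}. The lower bound 5 is due to de Grey \cite{deGrey}, and the recent preprint \cite{openai} gives
\[
    6 \leq \chi(\mathbb{R}^2) \leq 7.
\]

For colorings of the regions of a locally finite map, the estimate
\[
    6 \leq \chi_{map}(\mathbb{R}^2) \leq 7
\]
goes back to Woodall and Townsend \cite{woodall,townsend}. Thomassen \cite{thomassen} showed that 7 colors are needed when the regions have diameter less than 1 and regions of the same color are more than 1 apart. Manta \cite{manta} obtained the same bound for colorings by triangles. Voronov \cite{voronov} proved that if an interval of distances is forbidden, then
\[
    \chi_{[1-\varepsilon,1+\varepsilon]}(\mathbb{R}^2) \geq 7, \qquad \varepsilon>0.
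\]
By developing that method, Sokolov and Voronov \cite{SV} obtained, in the notation of Section~\ref{sec_prelim},
\[
    \chi_{map+fa+3col}(\mathbb{R}^2) = \chi_{poly}(\mathbb{R}^2) = 7.
\]

Their proof, the only one we know of, surrounds a trichromatic point by a three-colored curve with controlled tangents. It then brings the 3-coloring of the unit circle to a cyclic form, excludes an exceptional hexagonal coloring, and finds eleven trichromatic points in a unit disk, two of which must conflict. Polygonal maps require a further recoloring.

In this paper we replace these steps by a topological argument. We take two distant places where the same three colors meet, say $4,5,6$, and divide the plane into connected pieces colored in $1,2,3$ or in $4,5,6$. We show that a piece which surrounds one of the two places is bounded and does not surround the other. The nested pieces around the first place can therefore neither come to an end nor reach the second place, which is absurd.

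Several ingredients are borrowed. The index of a three-colored curve, and the idea that a trichromatic point is surrounded by the three other colors, come from \cite{voronov,SV}. Lemma~\ref{lem_four} is Lemma~2 of \cite{SV}; we prove it by a shortened form of the original argument. The parity proof of the mountain climbing lemma is classical, see \cite{whittaker,GPY}. Only standard facts of plane topology are used without proof.

\section{Preliminaries}\label{sec_prelim}

We keep the terminology of \cite{SV}.

\begin{condition}[proper]
Any two points at distance $1$ have different colors.
\end{condition}

\begin{condition}[map]
The plane is divided into vertices, boundaries and regions by a plane graph with all degrees at least $3$. The boundaries are its edges, which are Jordan arcs, and the regions are the components of its complement. Each region is monochromatic, and regions with a common boundary have different colors. Every bounded set meets finitely many boundaries.
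\end{condition}

The colors of points on the graph itself will play no role. We use the following standard consequences of the Jordan--Schoenflies theorem. The regions are open and connected, their closures cover the plane, and every bounded set meets finitely many of these closures. A vertex of degree $d$ lies in at most $d$ of the closures, and any other point lies in at most two.

\begin{defin}
The multicolor $\overline{c}(x)$ consists of the colors of all regions that have $x$ in their closure. The number $|\overline{c}(x)|$ is the chromaticity of $x$.
\end{defin}

A map may satisfy some of the following additional conditions.

\begin{condition}[fa, ``forbidden arcs'']\label{cond_fa}
Every boundary has finitely many common points with every unit circle.
\end{condition}

\begin{condition}[3col]
Every vertex of chromaticity $3$ has degree $3$.
\end{condition}

\begin{condition}[cubic]
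Every vertex has degree $3$.
\end{condition}

\begin{condition}[poly]
Every region is a polygon.
\end{condition}

We also use the following notation.
\begin{itemize}
    \item A subscript of $\chi$ lists the conditions imposed on a proper coloring. The condition \emph{poly} includes \emph{map}.
    \item $\omega(x)$ is the circle of radius 1 with center $x$.
    \item $w_u(W)$ is the winding number of a closed curve $W$ about a point $u$.
\end{itemize}

\section{Main result}

\begin{theorem}\label{thm_fa}
A proper map-type coloring with forbidden arcs needs at least $7$ colors, and
\[
    \chi_{map+fa}(\mathbb{R}^2)=7.
\]
\end{theorem}

Theorems 1 and 2 of \cite{SV} are special cases.

\begin{corollary}\label{cor_SV}
\[
    \chi_{map+fa+3col}(\mathbb{R}^2)=\chi_{poly}(\mathbb{R}^2)=7.
\]
\end{corollary}

Condition~\ref{cond_fa} serves only to exclude points of chromaticity 4 or more. The rest of the proof applies to all maps.

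\begin{theorem}\label{thm_three}
A proper map-type coloring in which every point has chromaticity at most $3$ needs at least $7$ colors. In particular,
\[
    \chi_{map+cubic}(\mathbb{R}^2)=7.
\]
\end{theorem}

\section{Simple properties of patches}

Fix a proper map-type coloring. Link two regions of the same color if their closures intersect. For each connected class of regions, call the union of their closures a \emph{patch} of that color. The patches form a locally finite closed cover of the plane, and distinct patches of the same color are disjoint. Thus a point $x$ lies in exactly $|\overline{c}(x)|$ patches.

\begin{defin}
Two sets $P,P'$ are near if $\|x-y\|\leq 1$ for all $x\in P$, $y\in P'$. They are far if $\|x-y\|\geq 1$ for all such $x,y$.
\end{defin}

Distinct near regions correspond to the ``Siamese'' tiles of \cite{sirgedas}. The next statement is a version of \cite[Propositions 1--4]{SV}.

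\begin{proposition}\label{prop_near}
Two patches of the same color, possibly equal, are near or far. Consequently, if $i\in\overline{c}(x)$, then no patch of color $i$ has points both strictly inside and strictly outside $\omega(x)$, and no region of color $i$ meets $\omega(x)$.
\end{proposition}

\begin{proof}
If regions $R,R'$ have the same color, then $\|x-y\|\neq 1$ on the connected set $R\times R'$, so they are near or far. Suppose that $R'$ is near to $R_1$ and far from $R_2$, and that the closures of $R_1,R_2$ share a point $z$. Then the open set $R'$ lies in $\omega(z)$, which is impossible. Hence the same alternative holds for all pairs of regions taken from the two patches.

For the second claim, compare the given patch with the patch of color $i$ that contains $x$. Finally, a region that meets $\omega(x)$ has points on both sides of it.
\end{proof}

\begin{defin}
Two patches are adjacent if their intersection is infinite. In particular, every patch is adjacent to itself.
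\end{defin}

\begin{proposition}\label{prop_step}
Let $P,P'$ be near patches. If $Q$ is adjacent to $P$, $Q'$ is adjacent to $P'$, and $Q,Q'$ have the same color, then $Q,Q'$ are near.
\end{proposition}

\begin{proof}
Otherwise $Q,Q'$ are far, so every point of $P\cap Q$ is at distance exactly 1 from every point of $P'\cap Q'$. Both sets are infinite, but two distinct unit circles have at most two common points.
\end{proof}

\section{Points of chromaticity four}

The proof below follows \cite[Lemma 2]{SV}. For polygons, the inscribed hexagon was used earlier in \cite{manta}.

\begin{lemma}\label{lem_four}
In a proper map-type $6$-coloring with forbidden arcs, every point has chromaticity at most $3$.
\end{lemma}

\begin{proof}
By Condition~\ref{cond_fa}, every unit circle is cut by finitely many points into open arcs, each lying in a region. Suppose that $\{3,4,5,6\}\subset\overline{c}(u)$. By Proposition~\ref{prop_near}, the arcs of $\omega(u)$ have colors 1 and 2, and rotation by $\pi/3$ about $u$ interchanges these colors outside a finite set. So both colors occur, which gives $\overline{c}(u)=\{3,4,5,6\}$. Moreover, the color changes at all vertices $x_k$, $k\in\mathbb{Z}/6\mathbb{Z}$, of some inscribed regular hexagon. In particular, $1,2\in\overline{c}(x_k)$.

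The circle $\omega(x_{k+1})$ crosses $\omega(u)$ at $x_k$. Take two short open arcs of $\omega(x_{k+1})$ ending at $x_k$, one inside and one outside $\omega(u)$, and let $A_k$ be the set of their colors. By Proposition~\ref{prop_near},
\[
    A_k\subset \overline{c}(x_k)\setminus\overline{c}(x_{k+1})\subset\{3,4,5,6\}.
\]
The two arcs have different colors, since otherwise one patch with a color from $\overline{c}(u)$ would have points on both sides of $\omega(u)$. Thus $A_k$ and $A_{k+1}$ are complementary pairs in $\{3,4,5,6\}$. It follows that each color $i\in\{3,4,5,6\}$ belongs to $\overline{c}(x_k)$ for all even $k$ or for all odd $k$.

Let $P_i$ be the patch of color $i$ containing $u$. For each of these three values of $k$, it lies weakly inside or weakly outside $\omega(x_k)$. For two of them the side is the same. Consider the circle of radius $r\to 0$ about $u$. Its part on a given side of $\omega(x_k)$ is an arc of angle $\pi+o(1)$, centered in the direction $x_k-u$ for the inner side and $u-x_k$ for the outer side. Two such arcs with centers $2\pi/3$ apart overlap in an angle $\pi/3+o(1)$. So $P_3,\dots,P_6$ together cover an angle of at most $4\pi/3+o(1)$. This is a contradiction, because they cover a neighborhood of $u$.
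\end{proof}

\section{Passing to a triangulation}

By a \emph{triangulation} we mean a locally finite triangulation of the plane by straight triangles of diameter at most $0.01$. Its vertices are called \emph{nodes}. A \emph{walk} is a sequence of nodes in which consecutive terms are equal or joined by an edge; we also regard it as a polygonal curve. When nodes are colored, neighboring nodes may have the same color.

\begin{defin}
A coloring of the nodes is tethered if, for any two walks $x_0,\dots,x_n$ and $y_0,\dots,y_n$ with the same sequence of colors,
\[
    \|x_0-y_0\|\leq 0.9 \quad\Longrightarrow\quad \|x_n-y_n\|\leq 1.1 .
\]
\end{defin}

\begin{lemma}\label{lem_discrete}
If there is a proper map-type $6$-coloring in which every point has chromaticity at most $3$, then some triangulation has a tethered $6$-coloring.
\end{lemma}

\begin{proof}
Let $Z$ be the set of points that lie in two non-adjacent patches. Every bounded part of $Z$ is finite. Choose pairwise disjoint closed disks $B_z$ with centers $z\in Z$ and radii at most $0.01$, so that $B_z$ meets only patches containing $z$.

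Let $P,Q$ be non-adjacent patches containing $z$. The punctured disk $B_z\setminus\{z\}$ contains no point of $Z$, so any two patches that meet in it are adjacent. It is connected, and its intersections with $P$ and $Q$ are nonempty, relatively closed and disjoint. Hence each of $P,Q$ meets another patch in it. Since at most three patches contain $z$, this is the same third patch $P_z$ in both cases. So $P_z$ is adjacent to every patch that meets $B_z$.

Put $P(x)=P_z$ if $x$ is in the interior of $B_z$. For all other $x$, let $P(x)$ be any patch containing $x$. The distance from $x$ to $P(x)$ is at most $0.01$. Moreover, every point $x$ has a neighborhood on which the values of $P(\cdot)$ are pairwise adjacent. This is clear in the interiors of the disks. Elsewhere $x\notin Z$, and the only values near $x$ are patches containing $x$ and, if $x\in\partial B_z$, the patch $P_z$.

For any open cover of the plane, a triangulation can be subdivided so that each triangle lies in a member of the cover \cite[Theorem 16.4]{munkres}. Apply this to the neighborhoods just found, and give each node $x$ the color of $P(x)$. Consecutive nodes of a walk then have adjacent patches.

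Take two walks as in the definition, with $\|x_0-y_0\|\leq 0.9$. The patches $P(x_0),P(y_0)$ contain points at distance less than 1, so they are near. By Proposition~\ref{prop_step} and induction, $P(x_n),P(y_n)$ are near. Hence $\|x_n-y_n\|\leq 1.02$.
\end{proof}

\section{Walks colored in three colors}

Fix a tethered coloring and three of its colors, which we identify with the residues modulo 3. All walks in this section use only these colors.

\begin{defin}
Heights of a walk $W=(x_0,\dots,x_n)$ are integers $h_0,\dots,h_n$ such that $h_i$ modulo $3$ is the color of $x_i$ and $|h_{i+1}-h_i|\leq 1$. The index of $W$ is $\Ind W=h_n-h_0$.
\end{defin}

Heights exist and are unique up to adding a common multiple of 3. The index is additive under concatenation, and the reversed walk $W^{-1}$ has index $-\Ind W$.

\begin{proposition}[mountain climbing]\label{prop_climb}
Let $x_0,\dots,x_m$ and $y_0,\dots,y_n$ be walks with $x_0=y_0$. Suppose that the heights of both start at $a$, end at $b$, and stay in $[a,b]$. Then there is a sequence of pairs $(i,j)$ leading from $(0,0)$ to $(m,n)$, in which each coordinate changes by at most $1$ at each step and always $\|x_i-y_j\|\leq 1.1$.
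\end{proposition}

\begin{proof}
Think of two climbers who move back and forth along the two walks. It is enough to keep them at equal heights, since they then see the same colors and the coloring is tethered. One climber can cross a stretch of constant height while the other waits. So we may assume that $a<b$, and contract these stretches in the two height sequences. Every step now changes the height by $\pm1$.

Form a graph on the pairs $(i,j)$ of positions with equal heights, joining $(i,j)$ to $(i',j')$ when $|i-i'|=|j-j'|=1$. Let $p$ and $q$ count the higher and the lower neighbors of position $i$ in the first sequence, and define $p',q'$ likewise for $j$. The degree of $(i,j)$ is $pp'+qq'$.

At a height strictly between $a$ and $b$ we have $p+q=p'+q'=2$, so the degree is even. At height $a$ the degree is $pp'$, which is odd exactly for $(0,0)$. At height $b$ it is $qq'$, which is odd exactly for the final pair. These are the only two vertices of odd degree, so a path joins them.
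\end{proof}

\begin{proposition}\label{prop_zero}
If a closed walk $W$ stays at distance greater than $0.8$ from a point $u$ and $\Ind W=0$, then $w_u(W)=0$.
\end{proposition}

\begin{proof}
The heights are defined consistently around $W$. Cut $W$ at a lowest and a highest position into two walks $X,Y$, both directed from the lowest position to the highest. Apply Proposition~\ref{prop_climb}, letting the climbers move linearly during each step. The segment between them always has length at most $1.1$, and its ends are more than $0.8$ from $u$, so it never contains $u$. These segments give a homotopy between the two routes in $\mathbb{R}^2\setminus\{u\}$ with fixed ends. The routes differ from $X,Y$ only by waiting and backtracking. Hence $w_u(XY^{-1})=0$.
\end{proof}

\begin{proposition}\label{prop_nonzero}
Let $K$ be a connected set of nodes colored in the three colors. If $K$ contains a closed walk $W$ with $\Ind W\neq 0$, then $K$ is finite.
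\end{proposition}

\begin{proof}
We may assume that $\Ind W>0$. Let $z\in K$, and let $T$ be a walk in $K$ from the starting node of $W$ to $z$. Consider the two-sided infinite walks
\[
    \cdots WW\,TT^{-1}\,WW\cdots \qquad\text{and}\qquad \cdots WW\,WW\cdots,
\]
with the same heights on their common left half. In both, the heights tend to $-\infty$ on the left and to $+\infty$ on the right. For large $N$, the height $-N$ occurs only in the left half, and the height $N$ only in the right half.

In each walk, keep the part from the last visit to height $-N$ to the first visit to height $N$. These parts satisfy the assumptions of Proposition~\ref{prop_climb}, and the first climber has to pass through $z$. So every $z\in K$ is within $1.1$ of $W$, and $K$ is finite by local finiteness.
\end{proof}

\section{Two trichromatic triangles with the same colors}

We use Lebesgue's covering theorem \cite[Chapter IV]{HW}: if a square is covered by finitely many closed sets, none of which meets two opposite sides, then some point lies in three of the sets.

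\begin{proposition}\label{prop_triangles}
In a tethered $6$-coloring, after renaming the colors, there are nodes $u,v$ with $\|u-v\|>3$, each of which is a corner of a triangle colored $4,5,6$.
\end{proposition}

\begin{proof}
A connected monochromatic set of nodes has diameter at most $1.1$, as we see by comparing a walk in it with a constant walk. For each maximal such set, take the union of the closed dual cells (barycentric stars) of its nodes. These unions cover the plane and have diameter less than 2, so every square of side 2 contains a point common to three of them. The three corresponding nodes span a triangle. Their colors are distinct, since they lie in different maximal sets.

There are only 20 triples of colors, so it remains to take 21 squares far from each other.
\end{proof}

\begin{lemma}\label{lem_main}
No triangulation has a tethered $6$-coloring.
\end{lemma}

\begin{proof}
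Suppose otherwise. Take $u,v$ from Proposition~\ref{prop_triangles}, and let $D_u,D_v$ be the closed disks of radius $0.8$ about them. Call a node \emph{black} if it has color 4, 5 or 6, or if it is a corner of a triangle meeting $D_u\cup D_v$. Call the other nodes \emph{white}. A \emph{piece} is a maximal connected set of black nodes or of white nodes.

The corners of the triangles meeting $D_u$ lie in one piece $K_u$. Define $K_v$ in the same way. Every other piece uses only the colors $1,2,3$ or only the colors $4,5,6$, and its walks avoid $D_u\cup D_v$. So Propositions~\ref{prop_zero} and~\ref{prop_nonzero} apply to it.

\medskip
\emph{Step 1. The pieces $K_u$ and $K_v$ lie within $1.2$ of $u$ and $v$, respectively.}
Suppose that a black walk from $u$ reaches distance greater than $1.2$ from $u$. Stop it the first time this happens, and keep the part after its last node within $0.81$ of $u$. This part starts within $0.82$ of $u$. Its nodes are more than $0.81$ from both $u$ and $v$, so they have colors $4,5,6$. There is a walk with the same sequence of colors on the trichromatic triangle at $u$. The two walks start at distance at most $0.83$ and end at distance greater than $1.19$, a contradiction. The proof for $v$ is the same.

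\medskip
\emph{Step 2. Contours.}
In every triangle with both black and white corners, join the midpoints of the two black--white edges. These segments form disjoint simple polygonal curves, closed or infinite, which we call \emph{contours}. They cut the plane into domains, one for each piece.

The black ends of the edges crossed by a contour form a walk, and so do the white ends. For a closed contour, traversed counterclockwise, we obtain in this way a closed \emph{inner walk} inside it and a closed \emph{outer walk} outside it. Both are homotopic to the contour within the crossed triangles, which avoid $D_u\cup D_v$. Hence both have the same winding numbers about $u$ and $v$ as the contour.

The domain of a finite piece is bounded. Its outer border is a closed contour, which encloses the piece and has its inner walk in the piece. We call it the \emph{rim} of the piece.

\medskip
\emph{Step 3. The last contour between $u$ and $v$.}
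Consider the closed contours that enclose $u$ but not $v$. By Step~1, the rim of $K_u$ is one of them. There are finitely many, since each meets the segment $uv$. Let $\Gamma$ be the one enclosing the largest area, let $W$ be its outer walk, and let $K$ be the piece containing $W$. Then
\[
    w_u(W)=1,\qquad w_v(W)=0.
\]
We have $K\neq K_u$, because $K$ lies outside $\Gamma$. We also have $K\neq K_v$, because by Step~1 no walk in $K_v$ winds about $u$. Therefore $d=\Ind W\neq0$ by Proposition~\ref{prop_zero}, and $K$ is finite by Proposition~\ref{prop_nonzero}.

The rim $\Gamma'$ of $K$ encloses $W$, and hence $u$. Since $K$ lies outside $\Gamma$ and inside $\Gamma'$, these two contours are distinct and nested, with $\Gamma'$ the larger. By the choice of $\Gamma$, the contour $\Gamma'$ encloses $v$. So its inner walk $W'$ lies in $K$ and has $w_v(W')=1$.

By adding to $W'$ a path in $K$ traversed there and back, we may assume that $W$ and $W'$ start at the same node. Put $d'=\Ind W'$. The closed walk $(W')^{d}\,W^{-d'}$ lies in $K$, has index $0$, and has winding number $d\neq0$ about $v$. This contradicts Proposition~\ref{prop_zero}.
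\end{proof}

\section{Proof of the main result}

The usual 7-coloring of the tiling by regular hexagons of diameter slightly less than 1 \cite{Soifer} satisfies all the conditions of Section~\ref{sec_prelim}. This gives all the upper bounds.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm_three}.}
If six colors were enough, Lemma~\ref{lem_discrete} would give a tethered 6-coloring, contrary to Lemma~\ref{lem_main}. In a cubic map every point has chromaticity at most 3. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm_fa} and Corollary \ref{cor_SV}.}
By Lemma~\ref{lem_four}, a proper map-type 6-coloring with forbidden arcs has no point of chromaticity greater than 3. By Theorem~\ref{thm_three}, it does not exist. The maps in the corollary satisfy Condition~\ref{cond_fa}; for polygonal maps this holds because a segment meets a circle in at most two points. \qed

\section{Conclusion}

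Lemma~\ref{lem_main} also gives the Euclidean case of the main theorem of \cite{voronov}. Suppose that a 6-coloring avoids all distances in $[1-\varepsilon,1+\varepsilon]$, where $0<\varepsilon<0.01$, and restrict it to a triangular lattice with side $\varepsilon/2$. The distance between two walks with the same colors changes by at most $\varepsilon$ per step, so it cannot cross the forbidden interval. The restriction would therefore be tethered.

Theorems~\ref{thm_fa} and~\ref{thm_three} give a partial answer to Question~2 of \cite{SV}. A proper map-type 6-coloring, if there is one, has both a vertex of chromaticity at least 4 and a boundary that meets some unit circle in an infinite set.

\begin{question}
Does Lemma~\ref{lem_four} hold without Condition~\ref{cond_fa}? By Theorem~\ref{thm_three}, this is equivalent to $\chi_{map}(\mathbb{R}^2)=7$.
\end{question}

Sokolov and Voronov remark that their reasoning takes place in a disk of radius 3. Our proof uses the whole plane and does not recover this remark, since it gives no bound on the size of the contour $\Gamma$.

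\begin{question}
Can the proof of Lemma~\ref{lem_main} be carried out in a disk of fixed radius?
\end{question}

\end{document}
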